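\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dimF}{\dim_{\mathrm F}}

\begin{document}

\title[A short construction of Kaufman measures]{A short construction of inhomogeneous Kaufman measures}
\author{Claude}
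\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Chow, Zafeiropoulos and Zorin on inhomogeneous Kaufman measures, with a better rate of Fourier decay. The method also applies to a fixed shift, where it confirms a conjecture of Pollington, Velani, Zafeiropoulos and Zorin.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kaufman's measures}

By Dirichlet's theorem, every real $\alpha$ satisfies $\|n\alpha\| \le 1/n$ infinitely often. The \emph{badly approximable} numbers are those for which this is sharp up to a constant. They form the set $\Bad = \Bad_0$, where
\[
\Bad_\gamma = \{ \alpha \in \bR : \inf_{n \in \bN} n \| n\alpha - \gamma \| > 0 \} \qquad (\gamma \in \bR).
\]
Kaufman \cite{Kau} found probability measures on $\Bad$ that combine polynomial Fourier decay with Frostman dimension arbitrarily close to $1$. His method was developed by Queff\'elec and Ramar\'e \cite{QR} and by Jordan and Sahlsten \cite{JS}. Chow, Zafeiropoulos and Zorin \cite{CZZ} extended it to the planar set
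\[
\cB = \{ (\alpha,\gamma) \in \bR^2 : \alpha \in \Bad \cap \Bad_\gamma \}.
\]
Our purpose is to give a simple proof of their main theorem, in the following stronger form.

\begin{thm} \label{MainThm}
Let $0 < \eta < 1/6$ and $0 < s < 2$. Then some compact subset of $\cB$ carries a probability measure $\nu$ such that:
\begin{enumerate}[(i)]
\item (Large Frostman dimension) Every ball $I$ of radius $\rho$ satisfies
\[
\nu(I) \ll \rho^s.
\]
\item (Polynomial Fourier decay) Every $\bxi \in \bR^2$ satisfies
\[
\widehat\nu(\bxi) \ll (1 + \|\bxi\|_\infty)^{-\eta}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
For $\eta < 1/30$ and $\bxi \in \bZ^2$, this is \cite[Theorem 1.1 and Remark 1.2]{CZZ}. Our implied constants depend on $s$ and $\eta$. If only integer frequencies are required, then the constant in (ii) can be taken to be $1$, see Remark \ref{Uniform}.
\end{remark}

\subsection{A fixed shift}

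The theorem of \cite{CZZ} was motivated by a conjecture of Pollington, Velani, Zafeiropoulos and Zorin \cite{PVZZ}, which asks for such measures on each individual set $\Bad_\gamma$; see also \cite[Problem 3.2]{Sah}. This was left open in \cite{CZZ}. A short additional argument settles it.

\begin{thm} \label{FixedThm}
Let $\gamma \in \bR$, $0 < \eta < 1/21$ and $0 < s < 1$. Then some compact subset of $\Bad \cap \Bad_\gamma$ carries a probability measure $\mu$ such that
\[
\mu(I) \ll |I|^s, \qquad \widehat\mu(\xi) \ll (1+|\xi|)^{-\eta}
\]
for all intervals $I$ and all $\xi \in \bR$.
\end{thm}

\subsection{Consequences for Fourier dimension}

The Fourier dimension $\dimF$ of a Borel subset of $\bR^d$ is the supremum of those $\sigma \le d$ for which a compact subset carries a probability measure with Fourier transform $O(|\bxi|^{-\sigma/2})$. The bound $\dimF(\cB) \ge 1/15$ is recorded in \cite{CZZ}. Our two theorems, and projection to the first coordinate, give the following.

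\begin{cor}
We have
\[
\dimF(\cB) \ge \tfrac13, \qquad \dimF(\Bad) \ge \tfrac13, \qquad \dimF(\Bad_\gamma) \ge \tfrac2{21} \quad (\gamma \in \bR).
\]
\end{cor}

\subsection{The new ideas}

From Kaufman we take the use of self-similarity to write a Fourier transform as an average over cylinders. From \cite{CZZ} we take the idea of a subset of $\cB$ that is self-similar under projective maps. We then make two changes.

The first is in the choice of maps. In \cite{CZZ} they come from Ostrowski expansions with periodic constraints, and the measure is obtained using theorems of Good and Jarn\'ik and the law of large numbers. We write down a semigroup of maps indexed by integers $0<k<r<q$, and give equal weight to those with $N \le q < 2N$. The Frostman bound then amounts to counting rational points in a square.

The second is in the direction of the Cauchy--Schwarz inequality. The proofs in \cite{Kau, QR, JS, CZZ} compare the measure with Lebesgue measure, and estimate an oscillatory integral for each \emph{pair of cylinders}. In \cite{CZZ} this leads to eight separate contributions. The recent one-dimensional arguments of Alkauskas \cite{Alk} and of Lequen and Sahlsten \cite{LS} follow the same route. (The former also selects words by the size of their denominators. The exponent in the latter, for Patterson--Sullivan measures, tends to $1/6$ as the dimension tends to $1$.) We instead keep the sum over cylinders outside the square, and enlarge it by positivity to all triples $(q,r,k)$ in a box. For each \emph{pair of points}, the sum over $q$ then yields to the first derivative test. No comparison with Lebesgue measure, stationary phase or division into cases is needed. Enlarging a sum in this way is a classical device in the theory of bilinear forms. Bourgain and Kontorovich \cite{BK} applied it to products of continued fraction matrices of prescribed sizes.

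\subsection*{Organisation}

Section \ref{Prelims} contains two elementary lemmas, and Section \ref{Symbolic} introduces the maps. We construct $\nu$ and bound its Frostman dimension in Section \ref{Measures}, and finish the proof of Theorem \ref{MainThm} in Section \ref{Decay}. That proof quotes only the Kusmin--Landau inequality and the average order of Euler's function. Section \ref{Fixed}, which is not needed for Theorem \ref{MainThm}, proves Theorem \ref{FixedThm}.

\subsection*{Notation}

We write $\|x\|$ for the distance from $x$ to $\bZ$, as well as $e(x) = e^{2\pi i x}$ and $\widehat\nu(\bxi) = \int e(-\bxi\cdot \mathbf x) \dd\nu(\mathbf x)$. The symbols $\ll$, $\asymp$ and $O(\cdot)$ have their usual meanings. Sums over $q$, $r$ and $k$ run over positive integers.

\section{Preliminaries} \label{Prelims}

\subsection{Transference}

We recognise points of $\cB$ by a classical argument that goes back to Khintchine, cf.\ \cite[Chapter V]{Cas}.

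\begin{lemma} \label{Transfer}
Let $\alpha, \gamma \in \bR$, $C \ge 1$ and $0 < \delta < 1$. Suppose that there are reduced fractions $p_n/q_n$ with $q_n \to \infty$ and
\[
q_{n+1} \le C q_n, \qquad |q_n\alpha - p_n| \le 1/q_n, \qquad \|q_n \gamma\| \ge \delta \qquad (n \in \bN).
\]
Then $(\alpha,\gamma) \in \cB$.
\end{lemma}

\begin{proof}
Given $y \in \bN$, let $p/q$ be the first of the fractions with $q \ge 2y/\delta$. Then $y < q \le \max\{q_1, 2Cy/\delta\} \ll y$, and the result follows from
\[
\|y\alpha\| \ge \Big\| \frac{yp}{q} \Big\| - \frac{y}{q^2} \ge \frac1{2q},
\qquad
q\|y\alpha - \gamma\| \ge \|q\gamma\| - y\|q\alpha\| \ge \frac\delta2. \qedhere
\]
\end{proof}

\subsection{Exponential sums}

The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} states that if a real function $F$ has a continuous, monotonic derivative with $\|F'\| \ge \lambda > 0$ on an interval $J$, then $\sum_{q \in J} e(F(q)) \ll 1/\lambda$, with an absolute implied constant.

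\begin{lemma} \label{ExpSum}
Let $1 \le Q \le H$ and $x,y \in [0,H]$, and let $a,c$ be real numbers with $|a| \le Q^3/4$ and $|c| \le Q$. Then
\[
\sum_{Q \le q \le H} e\Big( \frac{a}{(q+x)(q+y)} + \frac{c}{q+x} \Big) \ll \min\Big\{ H, \frac{H^3}{|a|} \Big\}.
\]
\end{lemma}

\begin{proof}
The bound $H$ is trivial, so let $a \ne 0$. On $[Q,H]$, the derivative
\[
- \frac{a}{(q+x)^2(q+y)} - \frac{a}{(q+x)(q+y)^2}
\]
of the first term is monotonic, with absolute value between $|a|/(4H^3)$ and $1/2$. If $c = 0$, then all partial sums are therefore $O(H^3/|a|)$. The factor $e(c/(q+x))$ has total variation at most $2\pi$ on $[Q,H]$, so the general case follows by partial summation.
\end{proof}

\section{Symbolic dynamics} \label{Symbolic}

\subsection{A semigroup}

Take integers $0 < k < r < q$ with $\gcd(q,r) = 1$, and define $p,b \in \{0,\ldots,q-1\}$ by
\[
pr \equiv -1, \qquad b \equiv kp \pmod q.
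\]
As $br \equiv -k \pmod q$ and $0<k<r<q$, we have $1 \le b \le q-2$. Let $\cS$ be the set of all of the resulting maps
\begin{equation} \label{Map}
f(t,u) = \Big( \frac pq, \frac bq \Big) + \frac{(t,\ kt+qu)}{q(q+rt)} \qquad (0 \le t,u \le 1).
\end{equation}
The point $f(0,0)$ determines the parameters, which we denote by $q_f, r_f, \ldots$ when necessary. If $(\alpha,\gamma) = f(t,u)$, then
\begin{equation} \label{Position}
q\alpha - p = \frac{t}{q+rt} \in \Big[0, \frac1q\Big],
\qquad
q\gamma - b = \frac{kt+qu}{q+rt} \in \Big[ \frac u2, \frac{1+u}2 \Big].
\end{equation}
Indeed, the second fraction is a weighted mean of $k/r \in (0,1)$ and $u$, in which $u$ has weight at least $1/2$. In particular, the image of $f$ lies in a square of side $1/q$, and
\begin{equation} \label{Image}
f([0,1]^2) \subseteq [0,1) \times [1/q, 1-1/q].
\end{equation}

\begin{lemma} \label{Semigroup}
The maps in $\cS$ are injective. If $f,h \in \cS$, then $f \circ h \in \cS$ and
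\begin{equation} \label{Denominator}
q_{f \circ h} = q_f q_h + r_f p_h \in [q_f q_h, 2 q_f q_h].
\end{equation}
\end{lemma}

\begin{proof}
Consider an integer matrix
\[
T = \begin{pmatrix} p' & r & 0 \\ p & q & 0 \\ m & k & 1 \end{pmatrix}
\qquad \text{with} \quad q, r > 0, \quad p'q - pr = 1,
\]
and put $b = kp - mq$. Substitution shows that the point $(\alpha,\gamma)$ given by the formula \eqref{Map} satisfies
\[
T \, (1,-\alpha,\gamma)^{\top} = (q+rt)^{-1} (1,-t,u)^{\top}.
\]
In these coordinates, \eqref{Map} is thus the projective map induced by $T^{-1}$, and so it is injective. Each $f \in \cS$ arises from such a matrix $T_f$, with $p' = (pr+1)/q$ and $m = (kp-b)/q$. Note that $0 \le m < p' \le p$.

The map $f \circ h$ arises from $T_h T_f$. This matrix has the same shape, and its middle column is given by
\[
r = p'_h r_f + r_h q_f, \qquad q = p_h r_f + q_h q_f, \qquad k = m_h r_f + k_h q_f + k_f.
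\]
Since $k_h q_f + k_f < r_h q_f < q_h q_f$, we have $0<k<r<q$. The relations $p'q - pr = 1$ and $b = kp - mq$ give the coprimality and the two congruences. Finally $0 \le p,b < q$, because $(p/q, b/q) = f(h(0,0))$ lies in $[0,1)^2$.
\end{proof}

\subsection{The alphabet}

For an integer $N \ge 3$, put
\[
\cA = \{ f \in \cS : N \le q_f < 2N \}.
\]
From $\sum_{q \le x} \varphi(q) \sim 3x^2/\pi^2$, see \cite[Theorem 330]{HW}, we obtain
\begin{equation} \label{Count}
|\cA| = \sum_{N \le q < 2N} \varphi(q) \Big( \frac q2 - 1 \Big) \gg N^3.
\end{equation}

\begin{lemma} \label{Disjoint}
The sets $f([0,1)^2)$, for $f \in \cA$, are pairwise disjoint.
\end{lemma}

\begin{proof}
The projection of $f([0,1)^2)$ to the first coordinate is $\big[\frac pq, \frac{p+p'}{q+r}\big)$. If a fraction with denominator $y$ lies in the interior of this interval, then its distances to the endpoints show that
\[
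\frac1{q(q+r)} \ge \frac1{qy} + \frac1{(q+r)y},
\]
so $y \ge 2q + r > 2N$. Two such intervals can therefore meet only if they have the same left endpoint, and hence the same $q$ and $r$. In that case, different values of $k$ give different values of $b$. By \eqref{Position}, the second coordinates then lie in disjoint intervals $[b/q, (b+1)/q)$.
\end{proof}

\section{The measures} \label{Measures}

\subsection{Construction}

Fix $\eps \in (0,1/12)$. By \eqref{Count}, we may fix $N$ so large that $|\cA| \ge N^{3-\eps}$ and $4N \le N^{1+\eps}$. From now on, implied constants may depend on $\eps$ and $N$. With an integer $n \ge 0$ we always associate
\[
Q = N^n, \qquad H = Q^{1+\eps}.
\]
For $n \ge 1$, let $\cA_n \subseteq \cS$ be the set of compositions of $n$ maps from $\cA$. These maps send $[0,1)^2$ injectively into itself, so Lemma \ref{Disjoint} shows that distinct words of length $n$ give distinct points $f(0,0)$. Together with \eqref{Denominator}, this yields
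\begin{equation} \label{Level}
|\cA_n| = |\cA|^n \ge Q^{3-\eps}, \qquad Q \le q_f \le H \quad (f \in \cA_n).
\end{equation}

For $f_1, f_2, \ldots \in \cA$, the nested compact sets $f_1 \circ \cdots \circ f_n([0,1]^2)$ shrink to a point. This defines a continuous map $\cA^{\bN} \to [0,1)^2$. Let $K$ be its compact image, and let $\nu$ be the image of the uniform product measure. Then
\begin{equation} \label{SelfSimilar}
\nu = \frac1{|\cA_n|} \sum_{f \in \cA_n} f_* \nu \qquad (n \in \bN).
\end{equation}

\begin{lemma} \label{Support}
We have $K \subseteq \cB$.
\end{lemma}

\begin{proof}
Let $(\alpha,\gamma)$ be coded by $f_1, f_2, \ldots$, and let $p_n/q_n$ be the fraction attached to $f_1 \circ \cdots \circ f_n$. Then $q_n \to \infty$ and $q_{n+1} \le 4Nq_n$, by \eqref{Denominator}. We have $(\alpha,\gamma) = f_1 \circ \cdots \circ f_n(t,u)$ for some $(t,u)$ in the image of $f_{n+1}$, and $\|u\| \ge 1/(2N)$ by \eqref{Image}. Now \eqref{Position} gives $|q_n \alpha - p_n| \le 1/q_n$ and $\|q_n\gamma\| \ge 1/(4N)$, so Lemma \ref{Transfer} applies.
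\end{proof}

\subsection{Frostman dimension}

\begin{lemma} \label{Frostman}
If $I$ is a ball of radius $\rho$, then $\nu(I) \ll \rho^{2-4\eps}$.
\end{lemma}

\begin{proof}
It suffices to treat $\rho = 1/Q$, with $n \ge 1$. If $f \in \cA_n$ and $f(K)$ meets $I$, then $f(0,0) = (p/q, b/q)$ is within $3/Q$ of the centre of $I$. For each $q \in [Q,H]$ there are $O(H^2/Q^2)$ such points, and each comes from at most one $f$. By \eqref{Level} and \eqref{SelfSimilar},
\[
\nu(I) \ll Q^{\eps-3} \cdot H^3/Q^2 = Q^{4\eps-2}. \qedhere
\]
\end{proof}

\section{Polynomial Fourier decay} \label{Decay}

Let $\bxi = (\xi_1,\xi_2) \in \bR^2$ with $\|\bxi\|_\infty \ge 1$. Take the least $n \ge 0$ for which
\begin{equation} \label{Scale}
L := |\xi_1| + H|\xi_2| \le Q^3/4.
\end{equation}
Then $n \ge 1$, and $L \gg Q^3$ by minimality.

\subsection{Completing the sum}

For arbitrary $q,r,k \in \bN$, put
\[
\Phi_{q,r,k}(t,u) = \frac{\xi_1 t + \xi_2 (kt+qu)}{q(q+rt)}.
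\]
If $f \in \cA_n$ has parameters $q,r,k$, then $\bxi \cdot f - \Phi_{q,r,k}$ is constant. Partition $[0,1)^2$ into horizontal strips $U_1, \ldots, U_Q$ of height $1/Q$. By \eqref{SelfSimilar} and Cauchy--Schwarz,
\[
|\widehat\nu(\bxi)|^2 \le \frac{Q}{|\cA_n|} \sum_{j=1}^{Q} \sum_{f \in \cA_n} \Big| \int_{U_j} e(\Phi_{q_f,r_f,k_f}) \dd\nu \Big|^2.
\]
The terms are non-negative, and distinct maps have distinct triples. By \eqref{Level}, we may therefore extend the inner sum to all $(q,r,k)$ with $Q \le q \le H$ and $r,k \le H$. Expanding the square now gives
\begin{equation} \label{Completed}
|\widehat\nu(\bxi)|^2 \le Q^{\eps-2} \iint_{|u-u^*| \le 1/Q} \sum_{r,k \le H} |S_{r,k}| \dd\nu(t,u) \dd\nu(t^*,u^*),
\end{equation}
where
\[
S_{r,k} = \sum_{Q \le q \le H} e\big( \Phi_{q,r,k}(t,u) - \Phi_{q,r,k}(t^*,u^*) \big).
\]

\subsection{The exponential sums}

Fix $r \le H$ and two points of $[0,1)^2$ as in \eqref{Completed}, and write $\tau = |t-t^*|$. The phase in $S_{r,k}$ is exactly
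\[
\frac{A_k (t-t^*)}{(q+rt)(q+rt^*)} + \frac{\xi_2(u-u^*)}{q+rt},
\qquad \text{where} \quad A_k = \xi_1 + \xi_2(k - ru^*).
\]
As $|k - ru^*| \le H$, we see from \eqref{Scale} that $|A_k| \tau \le Q^3/4$ and $|\xi_2(u-u^*)| \le Q$. Hence Lemma \ref{ExpSum} gives
\[
S_{r,k} \ll \min\Big\{ H, \frac{H^3}{|A_k| \tau} \Big\}.
\]

Let $k_0$ minimise $|A_k|$ over positive integers $k \le H$. For every such $k$,
\[
|\xi_2| \cdot |k-k_0| = |A_k - A_{k_0}| \le 2|A_k|, \qquad L \le |A_k| + 2H|\xi_2|,
\]
and so $L|k-k_0| \le 5H|A_k|$. Since $L \gg Q^3$ and $\tau \le 1$, it follows that
\[
\sum_{k \le H} |S_{r,k}| \ll H + \sum_{1 \le j \le H} \frac{H^4}{Q^3 j \tau} \ll \frac{Q^{1+5\eps}}{\tau}.
\]
The left-hand side is also at most $H^2$. Summing over $r$, we obtain
\begin{equation} \label{Kernel}
\sum_{r,k \le H} |S_{r,k}| \ll Q^{2+6\eps} \min\{Q, 1/\tau\}.
\end{equation}

\subsection{Proof of Theorem \ref{MainThm}}

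For fixed $(t^*,u^*)$ and $1 \le j \le Q$, the region
\[
|u-u^*| \le 1/Q, \qquad (j-1)/Q \le \tau \le j/Q
\]
has $\nu$-measure $O(Q^{4\eps-2})$, by Lemma \ref{Frostman}. On it, $\min\{Q,1/\tau\} \le 2Q/j$. Inserting \eqref{Kernel} into \eqref{Completed} thus yields
\[
|\widehat\nu(\bxi)|^2 \ll Q^{\eps-2} \cdot Q^{2+6\eps} \cdot Q^{4\eps-2} \sum_{j=1}^Q \frac Qj \ll Q^{12\eps-1}.
\]
As $\|\bxi\|_\infty \le Q^3$ and $\eps < 1/12$, we conclude that
\[
\widehat\nu(\bxi) \ll \|\bxi\|_\infty^{2\eps - 1/6}.
\]
Choose $\eps$ so small that $2-4\eps \ge s$ and $1/6 - 2\eps \ge \eta$. In view of Lemmas \ref{Support} and \ref{Frostman}, the theorem is proved. \qed

\begin{remark} \label{Uniform}
To obtain the constant $1$ at integer frequencies, construct $\nu$ with an exponent $\eta' \in (\eta,1/6)$. Let $\nu'$ be its image under $(\alpha,\gamma) \mapsto (E^2\alpha, \gamma - E\alpha)$, where $E \ge 2$ is an integer. This invertible linear map preserves property (i). It sends $\cB$ into $\cB$, since $yE^2\alpha - (\gamma - E\alpha) = (yE^2+E)\alpha - \gamma$. Moreover $\widehat{\nu'}(\bxi) = \widehat\nu(E(E\xi_1 - \xi_2), \xi_2)$, and for non-zero $\bxi \in \bZ^2$ the argument on the right has supremum norm at least $\max\{E, \|\bxi\|_\infty\}$. For such $\bxi$ we get $\widehat{\nu'}(\bxi) \ll E^{\eta-\eta'}(1+\|\bxi\|_\infty)^{-\eta}$, uniformly in $E$, and it remains to take $E$ large.
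\end{remark}

\section{A fixed shift} \label{Fixed}

We now prove Theorem \ref{FixedThm}. The measure will no longer be self-similar, but its conditional measures on cylinders will be well approximated by a small family, and we will complete the sum over that family too.

If $\gamma \in \bZ$, then the projection of $\nu$ to the first coordinate has the required properties, for small $\eps$. Otherwise, put $\delta = \min\{\|\gamma\|, 1/8\}$. Fix a Lipschitz function $\chi: \bR/\bZ \to [0,1]$ with $\chi(x) = 0$ for $\|x\| \le \delta$ and $\chi(x) = 1$ for $\|x\| \ge 1/4$. Implied constants may now also depend on $\gamma$.

\subsection{Construction}

Let $\cG$ be the set of first coordinates
\[
g(t) = \frac pq + \frac{t}{q(q+rt)}
\]
of the maps in $\cA$. There is one for each reduced fraction $p/q$ with $N \le q < 2N$ and $0 < p < q-1$, the last inequality expressing that $r \ne 1$. We identify a word $w \in \cG^n$ with the composition of its letters. By Lemma \ref{Semigroup} and \eqref{Level}, this is a map of the same form, with $Q \le q_w \le H$, and
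\begin{equation} \label{Concat}
q_{wv} = q_w q_v + r_w p_v.
\end{equation}
For the empty word, we put $q_w = 1$ and $r_w = 0$. The proof of Lemma \ref{Disjoint} shows that the intervals $g([0,1))$ are disjoint. Distinct words of the same length therefore have distinct fractions $p_w/q_w$, and so distinct pairs $(q_w,r_w)$.

\begin{lemma} \label{Children}
Let $N$ be large in terms of $\delta$ and $\eps$. If $\theta, \theta' \in \bR$ and $\|\theta\| \ge \delta$, then
\[
\sum_{g \in \cG} \chi(q_g\theta + p_g\theta') \ge N^{2-\eps}.
\]
\end{lemma}

\begin{proof}
Fix a prime $p \in (N/2, N-1)$. Along a run of consecutive integers $q$ with $\|q\theta + p\theta'\| < 1/4$, the representatives of $q\theta + p\theta'$ in $(-1/4,1/4)$ form an arithmetic progression with difference $\pm\|\theta\|$. The run thus has at most $1/\delta$ terms. Hence at least $\delta N/3$ integers $q \in [N,2N)$ have $\chi(q\theta + p\theta') = 1$, and at most two of them are divisible by $p$. By the prime number theorem, there are at least $N/(3\log N)$ choices of $p$, and the result follows.
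\end{proof}

Enlarging $N$ if necessary, choose random letters $g_1, g_2, \ldots \in \cG$ as follows. Given the word $w$ chosen so far, the next letter is $g$ with probability proportional to $\chi(q_{wg}\gamma)$. Inductively, every word $w$ that occurs has $\|q_w\gamma\| \ge \delta$, and the normalising sum is at least $N^{2-\eps}$ by \eqref{Concat} and Lemma \ref{Children}. The probability of beginning with $w \in \cG^n$ therefore satisfies
\begin{equation} \label{Mass}
\bP(w) \le Q^{\eps-2}.
\end{equation}
Let $\mu$ be the law of $\lim_{n \to \infty} g_1 \circ \cdots \circ g_n(0)$. The sequences whose prefixes all have positive probability form a compact set. By Lemma \ref{Transfer}, its image lies in $\Bad \cap \Bad_\gamma$.

For $w \in \cG^n$, the intervals $w([0,1])$ have length at most $Q^{-2}$, and their left endpoints are $H^{-2}$-separated. An interval of length $Q^{-2}$ meets $O(Q^{2\eps})$ of them, so \eqref{Mass} gives
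\begin{equation} \label{FixedFrostman}
\mu(I) \ll |I|^{1 - 3\eps/2}
\end{equation}
for all intervals $I$.

\subsection{Fourier decay}

Let $|\xi| \ge 1$, and let $X$ be the least power of $N$ with $|\xi| \le X^{21}/4$. Define $n$ and $\ell$ by
\[
Q = N^n = X^7, \qquad M := N^{\ell} = X^4,
\]
so that $|\xi| \asymp Q^3$. The points $t_v = p_v/q_v$, for $v \in \cG^\ell$, are $M^{-2-2\eps}$-separated, and there are at most $M^{2+2\eps}$ of them.

Writing $v_j$ for the prefix of length $j$ of $v \in \cG^\ell$, put
\[
W_v(\theta,\theta') = \prod_{j=1}^{\ell} \frac{\chi(q_{v_j}\theta + p_{v_j}\theta')}{\max\big\{ N^{2-\eps},\ \sum_{g \in \cG} \chi(q_{v_{j-1}g}\theta + p_{v_{j-1}g}\theta') \big\}}.
\]
By \eqref{Concat}, we have $\bP(wv) = \bP(w) W_v(q_w\gamma, r_w\gamma)$. The $j^{\mathrm{th}}$ factor lies in $[0,N^{\eps-2}]$ and has Lipschitz constant $O(N^{j(1+\eps)})$ in $\theta$. Consequently $0 \le W_v \le M^{\eps-2}$, and $W_v$ has Lipschitz constant $O(M^{2\eps-1})$ in $\theta$. The function
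\[
F(q,r,\theta) = \sum_{v \in \cG^\ell} W_v(\theta, r\gamma) \, e\Big( \frac{\xi t_v}{q(q+rt_v)} \Big)
\]
therefore has Lipschitz constant $O(M^{1+4\eps})$ in $\theta \in \bR/\bZ$.

A point coded by a sequence beginning with $wv$, where $w \in \cG^n$ and $v \in \cG^\ell$, lies within $(QM)^{-2}$ of $w(t_v)$, and $|\xi| (QM)^{-2} \le 1/X$. Let $\Theta$ consist of the $X^5$ multiples of $X^{-5}$ in $\bR/\bZ$, and let $\theta_w \in \Theta$ be nearest to $q_w\gamma$. Replacing each point by $w(t_v)$, and then $q_w\gamma$ by $\theta_w$, gives
\begin{equation} \label{Rounded}
\widehat\mu(\xi) \ll X^{16\eps-1} + \sum_{w \in \cG^n} \bP(w) |F(q_w,r_w,\theta_w)|.
\end{equation}

For fixed $r \le H$ and $\theta$, the coefficients of $F$ do not depend on $q$. We expand the square and apply Lemma \ref{ExpSum} with $a = \xi(t_v - t_{v^*})$ and $c = 0$. By the separation of the points $t_v$,
\begin{align*}
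\sum_{Q \le q \le H} |F(q,r,\theta)|^2
&\ll M^{2\eps-4} \sum_{v,v^*} \min\Big\{ H, \frac{Q^{3\eps}}{|t_v - t_{v^*}|} \Big\} \\
&\ll M^{4\eps-2} (H + Q^{3\eps} M^{2+2\eps} \log M) \ll X^{46\eps}.
\end{align*}
By Cauchy--Schwarz and \eqref{Mass}, the square of the sum in \eqref{Rounded} is at most
\[
Q^{\eps-2} \sum_{\theta \in \Theta} \sum_{r \le H} \sum_{Q \le q \le H} |F(q,r,\theta)|^2 \ll Q^{\eps-2} X^5 H X^{46\eps} = X^{60\eps-2}.
\]
Hence $\widehat\mu(\xi) \ll X^{30\eps-1} \ll |\xi|^{(30\eps-1)/21}$. Together with \eqref{FixedFrostman}, this proves Theorem \ref{FixedThm} upon taking $\eps$ small. \qed

\end{document}
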